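\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\supp}{\mathrm{supp}\,}

\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}
\newtheorem*{prop*}{\sc Proposition}
\newtheorem*{thmone}{\sc Theorem 1}
\newtheorem*{thmtwo}{\sc Theorem 2}

\title{What is the dimension of a symplectic shadow?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Embed a ball of fixed radius symplectically into $\R^{2n}$ and project its image onto $\R^{2k}$. For $k=1$ the area of this shadow is bounded from below, by Gromov's non-squeezing theorem. For $1<k<n$ its volume can be arbitrarily small, by a theorem of Abbondandolo and Matveyev. We prove a rigidity theorem which holds for every $k$ and for all symplectic embeddings: shadows cannot collapse onto a compact subanalytic set of dimension at most $k$. This is optimal, because they can collapse onto a polyhedron of dimension $k+1$. The obstruction is uniform in $n$ and is not detected by the displacement energy in $\R^{2n}$.
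\end{abstract}

\centerline{\small Mathematics Subject Classification: 53D05, 53D35, 32B20.}

\medskip

\centerline{\small Keywords: non-squeezing theorem, symplectic shadow, subanalytic set.}

\section*{Introduction}

We equip $\R^{2n}$ with the coordinates $(p_1,q_1,\dots,p_n,q_n)$ and with the forms
\[
\Lambda = \sum_{j=1}^n p_j\, dq_j, \qquad \Omega = d\Lambda .
\]
Let $B^{2n}_R$ be the open ball of radius $R$ about the origin, and let $P:\R^{2n}\rightarrow \R^{2k}$ be the projection onto the first $2k$ coordinates. By a \emph{shadow of a ball of radius $R$} we mean a set $P\phi(B^{2n}_R)\subset \R^{2k}$, where $\phi:B^{2n}_R\rightarrow \R^{2n}$ is a symplectic embedding. For $k=1$, Gromov's theorem \cite{gro85} says that such a set has area at least $\pi R^2$.

Abbondandolo and Matveyev \cite{am13} asked what remains of this rigidity when $1<k<n$. They considered the inequality
\begin{equation}
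\label{middle}
\vol_{2k}\bigl(P\phi(B^{2n}_R)\bigr) \geq \omega_{2k} R^{2k},
\end{equation}
where $\omega_m$ is the volume of the unit ball of $\R^m$, and proved it for linear $\phi$. After the work of Rigolli \cite{rig15} and of Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{abhs18}, Abbondandolo and Benedetti \cite{ab23} proved (\ref{middle}) in a $C^3_{\mathrm{loc}}$-neighborhood of the linear symplectic maps. For general embeddings, however, no lower bound on the volume holds. This was deduced in \cite{am13} from a construction of Guth \cite{gut08}, which also rules out reasonably continuous intermediate capacities.

In this paper we keep the class of all symplectic embeddings and ask instead how far the \emph{dimension} of the shadow can drop. Our starting point is that Guth's construction can be made to converge.

\begin{thm}[Collapsing]
\label{coll}
Let $1\leq k<n$ and $R>0$. There is a compact polyhedron $Y\subset \R^{2k}$ of dimension $k+1$ with the following property: for every neighborhood $U$ of $Y$ there is a symplectic embedding $\phi:B^{2n}_R\rightarrow \R^{2n}$ with $P\phi(B^{2n}_R)\subset U$.
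\end{thm}

This is proved in Section \ref{scoll}. Our main result is that no construction does better. We state it for compact subanalytic sets. This class contains all compact polyhedra, all compact semialgebraic sets, and their images under real analytic maps.

\begin{thm}[Non-collapsing]
\label{main}
Let $Y\subset \R^{2k}$ be a compact subanalytic set of dimension at most $k$, and let $R>0$. Then $Y$ has a neighborhood $U$ such that
\[
P\phi(B^{2n}_R)\not\subset U
\]
for every $n\geq k$ and every symplectic embedding $\phi:B^{2n}_R\rightarrow \R^{2n}$.
\end{thm}

Thus, whenever $k<n$, the least dimension of a compact subanalytic set onto which shadows can collapse is exactly $k+1$. For $k=1$ this is the dimension $2$ of Gromov's theorem. Equivalently, Theorem \ref{main} says that if $U_\delta$ is the $\delta$-neighborhood of $Y$, then the Gromov width of $U_\delta\times \R^{2m}$ tends to zero with $\delta$, uniformly in $m$.

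The usual way of bounding the Gromov width of a thin set is to displace it with small energy, or to squeeze it into a thin cylinder. Neither is possible here. The set $Y$ may contain a product of $k$ huge circles, in which case $U_\delta\times \R^{2m}$ contains Lagrangian tori of huge displacement energy for every $\delta$ (see \cite{che98}). Half-dimensional sets are known to be symplectically large in other ways too: they can resist squeezing \cite{sz12}, and they can be barriers which no large ball avoids \cite{bir01,ssvz21,os24}. The last phenomenon gives the following weaker statement, which needs no regularity.

\begin{prop*}[Content of shadows]
If a shadow $P\phi(B^{2n}_R)$ is covered by balls of radii $r_i$, then $\sum_i r_i^k\geq (R/5)^k$. If $\phi$ is $\kappa$-Lipschitz, then
\[
\vol_{2k}\bigl(P\phi(B^{2n}_R)\bigr) \geq (40\kappa)^{-k}\, \omega_{2k} R^{2k}.
\]
\end{prop*}

Its short proof, in Section \ref{scont}, is a variant of known barrier arguments. It excludes collapsing onto sets of dimension less than $k$. The point of Theorem \ref{main} is the critical dimension $k$, where these arguments give nothing. We reach it by re-embedding the ball into an auxiliary closed manifold, where it can be displaced cheaply. The proof occupies Sections \ref{sstrat} to \ref{sproof}. We do not know whether subanalyticity can be replaced by the vanishing of the $(k+1)$-dimensional Hausdorff measure.

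\section{Collapsing}
\label{scoll}

We use the Main Lemma of \cite{gut08}. After rescaling, it reads as follows.

\begin{lem}[Guth]
\label{guth}
Let $\Sigma$ be a symplectic surface of genus one with one boundary component, of any area. Then every ball $B^4_R$ embeds symplectically into the product of $\Sigma$ and a bounded disk.
\end{lem}

The proof below is that of \cite[Lemma 3.1]{gut08}, except that we keep track of the image as the area of $\Sigma$ tends to zero.

\begin{thmone}[Collapsing]
Let $1\leq k<n$ and $R>0$. There is a compact polyhedron $Y\subset \R^{2k}$ of dimension $k+1$, every neighborhood of which contains a shadow $P\phi(B^{2n}_R)$.
\end{thmone}

\begin{proof}
Fix $b>0$ and $\ell>3b+R+4$, and let $\delta>0$ be small. In the plane $(\R^2,dx\wedge dy)$ consider the closed curves
\[
C_1=\partial\bigl([-\ell,\ell]\times[0,2\ell]\bigr), \qquad C_2=\partial\bigl([0,2\ell]\times[-\ell,\ell]\bigr).
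\]
They cross at $(0,0)$ and at $(\ell,\ell)$. Glue their $\delta$-neighborhoods along the overlap at $(\ell,\ell)$ only. The result is a punctured torus $\Sigma$ immersed in the plane, whose only self-overlap is the crossing of a horizontal and a vertical strip at the origin.

Let $\tau$ be obtained from $\max\{0,\min\{3b,3b+1-|x|\}\}$ by smoothing within distance $\delta$ of the four corners, keeping $0\leq \tau\leq 3b$ and $|\tau'|\leq 1$. Put $D_b=\{|p|\leq R,\ |q|\leq b\}$. We modify the product immersion of $D_b\times \Sigma$ over the horizontal strip by the symplectic map
\[
(p,q,x,y)\mapsto \bigl(p,\ q+\tau(x),\ x,\ y+\tau'(x)p\bigr).
\]
The modified part of the strip stays in the square where $\Sigma$ consists of the two strips only. Over their crossing, $q$ lies in $[2b,4b]$ on one strip and in $[-b,b]$ on the other. We obtain a symplectic embedding
\[
D_b\times \Sigma \rightarrow D_{4b}\times \R^2
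\]
which preserves $p$. On its image, $(x,y)$ lies within $2\delta$ of
\[
G^b(p) = C_1\cup C_2\cup \bigl(\{\pm 1,\pm(3b+1)\}\times[-R,R]\bigr)\cup \bigl([-\ell,\ell]\times\{p,-p\}\bigr).
\]
We apply this $k-1$ times, with $b_j=4^{j-1}R$ and corresponding surfaces $\Sigma_j$. This embeds $D_R\times \Sigma_1\times\dots\times\Sigma_{k-1}$ into the $2k\delta$-neighborhood of
\[
Y=\bigl\{(p,q,z_1,\dots,z_{k-1}) \mid (p,q)\in D_{4^{k-1}R},\ z_j\in G^{b_j}(p)\bigr\},
\]
a polyhedron of dimension $k+1$ which does not depend on $\delta$. Applying Lemma \ref{guth} $k-1$ times, we embed $B^{2k}_R$ into $\Sigma_1\times\dots\times\Sigma_{k-1}\times\R^2$. Since $B^{2n}_R\subset D_R\times B^{2k}_R\times \R^{2n-2k-2}$, the theorem follows.
\end{proof}

\section{Strategy of the proof of Theorem \ref{main}}
\label{sstrat}

For $k=1$ the set $Y$ has area zero and Theorem \ref{main} follows from Gromov's theorem. Until the end of Section \ref{sproof} we assume that $k\geq 2$ and that $Y$ is not empty.

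We refer to \cite{bm88,dm96} for the basic properties of subanalytic sets. By the triangulation theorem \cite{hir75}, $Y$ is a finite simplicial complex whose open simplices are subanalytic, analytically embedded cells. We choose the triangulation so that $\Omega$ has constant rank on each $k$-cell. Let
\[
L\subset Y
\]
be the union of the $1$-skeleton and of the closures of the Lagrangian $k$-cells. This subcomplex is \emph{isotropic}, meaning that $\Omega$ vanishes on every subanalytic submanifold contained in it. For submanifolds in the frontier of a Lagrangian cell, this holds because Whitney's condition (a) is satisfied at their generic points.

We write $\|g\|$ for the Hofer norm of a Hamiltonian diffeomorphism $g$, that is, the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over its Hamiltonians. The only rigidity result which enters the proof is the energy-capacity inequality for closed manifolds \cite{lm95} (see \cite{ush10} for the sharp constant).

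\begin{lem}[Lalonde, McDuff]
\label{energy}
If a Hamiltonian diffeomorphism $g$ of a closed symplectic manifold displaces a symplectically embedded closed ball of radius $r$, then $\|g\|\geq \pi r^2/2$.
\end{lem}

The proof has three steps. First, we embed a neighborhood of $L$ into a tiny ball. For a closed smooth Lagrangian this is a familiar consequence of Weinstein's neighborhood theorem. Singular isotropic sets have local symplectic invariants (see \cite{djz08}) and need another argument.

This embedding need not extend to $Y$, even as an immersion into $\R^{2k}$: a loop in $L$ may bound a disk of large symplectic area in $Y$. In the second step we therefore change the target. We immerse a neighborhood of $Y$ into a closed manifold $M$, in which such disks recover their area by wrapping around spheres.

A Hamiltonian diffeomorphism $g$ of $M$ of tiny norm now displaces the image of $L$. In general position, the image of $Y$ meets itself and its image under $g$ at finitely many points, and at each of them one of the two sheets is not Lagrangian. In the third step we remove these intersections by using one of the planes which are forgotten by $P$.

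\section{Shrinking isotropic sets}
\label{sshrink}

\begin{lem}
\label{paths}
Let $L$ be a compact subanalytic set and $o\in L$. There is a constant $C$ such that any two points $x,y\in L$ close enough to $o$ can be joined to $o$ by subanalytic paths $x(t)$, $y(t)$ in $L$ which have length at most $C(|x-o|+|y-o|)$ and satisfy
\[
|x(t)-y(t)|\leq |x-y| \qquad \mbox{for all } t.
\]
\end{lem}

\begin{proof}
On $L\times L$ put $\alpha(x,y)=|x-y|$ and $\beta(x,y)=|x-o|+|y-o|$. Consider the subanalytic family of sets
\[
Z_w=\{\alpha\leq \alpha(w),\ \beta\leq\beta(w)\}, \qquad w\in L\times L.
\]
By Hardt's triviality theorem, the set of those $w$ which cannot be joined to $(o,o)$ within $Z_w$ is subanalytic. If it accumulated at $(o,o)$, the curve selection lemma would give a subanalytic arc $w(t)$ which starts at $(o,o)$ and lies in this set for $t>0$. For small $t$ both $\alpha$ and $\beta$ are non-decreasing along the arc. So the arc joins $(o,o)$ to $w(t)$ within $Z_{w(t)}$, a contradiction.

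Hence every $w$ near $(o,o)$ can be joined to $(o,o)$ within $Z_w$. By Hardt's theorem again, the arcs can be chosen in one subanalytic family. The number of their intersections with a generic hyperplane is then uniformly bounded. Since $Z_w$ has diameter at most $2\beta(w)$, the Cauchy-Crofton formula bounds their length by $C\beta(w)$.
\end{proof}

\begin{lem}
\label{shrink}
Let $L\subset \R^{2k}$ be a compact isotropic subanalytic set and let $\tau>0$. There is a smooth family of symplectic embeddings $f_t$, $t\in[0,T]$, of a neighborhood of $L$ into $\R^{2k}$, such that $f_0$ is the inclusion and $f_T$ takes values in $B^{2k}_\tau$.
\end{lem}

\begin{proof}
Let $N$ be a bounded open neighborhood of $L$ which retracts onto $L$. Since $L$ is isotropic, Stokes' theorem shows that the integrals of $\Lambda$ over subanalytic loops define a class in $H^1(L;\R)$. Let $\theta$ be a smooth closed one-form on $N$ with the same periods on $L$, and put $\gamma=\Lambda-\theta$. Then $d\gamma=\Omega$, and there is a function $F:L\rightarrow \R$ whose increment along any subanalytic path in $L$ is the integral of $\gamma$.

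Fix $o\in L$. Below, $C_o$ denotes various constants which may depend on $o$. We apply Stokes' theorem to the surface which is swept out by the segments $[y(t),x(t)]$ between the paths of Lemma \ref{paths}. This gives
\begin{equation}
\label{area}
\Bigl|F(x)-F(y)-\int_{[y,x]}\gamma\,\Bigr| \leq C_o \bigl(|x-o|+|y-o|\bigr)\,|x-y|
\end{equation}
for all $x,y\in L$ near $o$.

We extend $F$ by Whitney's formula. Write $\varrho(x)$ for the distance from $x$ to $L$. There are a smooth partition of unity $\{\varphi_i\}$ of bounded multiplicity on $\R^{2k}\setminus L$ and points $a_i\in L$ such that
\[
|x-a_i|\leq C\varrho(x), \qquad |d\varphi_i(x)|\leq C/\varrho(x) \qquad \mbox{for } x\in \supp\varphi_i
\]
(see \cite[Chapter VI]{ste70}). For $a\in L$ and $x$ near $a$, put
\[
G_a(x)=F(a)+\int_{[a,x]}\gamma .
\]
On a small neighborhood of $L$ we define $G=F$ on $L$ and $G=\sum_i\varphi_i G_{a_i}$ off $L$.

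Since $d\gamma=\Omega$, we have $|(\gamma-dG_a)(x)|\leq |x-a|$. Moreover, $G_a(x)-G_b(x)$ differs from $F(a)-F(b)-\int_{[b,a]}\gamma$ by the symplectic area of the triangle with vertices $a,b,x$. So if $x$ is near $o$ and belongs to the supports of $\varphi_i$ and $\varphi_j$, then (\ref{area}) and the inequality $\varrho(x)\leq|x-o|$ give
\[
|G_{a_i}(x)-G_{a_j}(x)|\leq C_o\,|x-o|\,\varrho(x).
\]
We insert these bounds into the identity
\[
\gamma-dG=\sum_i\varphi_i\,(\gamma-dG_{a_i})-\sum_i (G_{a_i}-G_{a_j})\,d\varphi_i
\]
and obtain
\begin{equation}
\label{point}
|(\gamma-dG)(x)|\leq C_o\,|x-o|
\end{equation}
for $x\notin L$ near $o$. In the same way, (\ref{area}) gives $G(x)-G_o(x)=O(|x-o|^2)$ for all $x$ near $o$. Hence $G$ is differentiable at every point of $L$, with $dG=\gamma$ there. So (\ref{point}) holds on a whole ball about $o$, of some radius $r_o$, and $G$ is of class $C^1$.

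Choose $T$ such that $e^{-T/2}N\subset B^{2k}_\tau$. Let $G_\eta$ be a smooth function with $|dG_\eta-dG|\leq\eta$ on a fixed neighborhood of $L$. We may assume that this neighborhood contains the above balls. Define the vector field $X$ there by $\imath_X\Omega=\gamma-dG_\eta$. By (\ref{point}),
\[
|X(x)|\leq C_o|x-o|+\eta \qquad \mbox{for } |x-o|<r_o .
\]
By Gronwall's inequality, if $\eta$ is small then the orbits which start within $r_oe^{-C_oT}/4$ of $o$ stay within $r_o/2$ of $o$ until time $T$. Finitely many of these smaller balls cover $L$. Hence for small $\eta$ the flow $\xi_t$ of $X$ is defined for $t\in[0,T]$ on a neighborhood of $L$, with values in $N$. Since $\xi_t^*\Omega=e^t\Omega$, the maps $f_t=e^{-t/2}\xi_t$ have the required properties.
\end{proof}

\section{An immersion into a closed manifold}
\label{simm}

Let $(M,\Omega_M)$ be a symplectic manifold of dimension $2k$. A \emph{formal immersion} near a compact set $Y\subset\R^{2k}$ is a pair $(F,A)$, where $F$ is a smooth map from a neighborhood of $Y$ to $M$ and $A(x):\R^{2k}\rightarrow T_{F(x)}M$ is a continuous field of symplectic isomorphisms. It is \emph{holonomic} near a closed set $K\subset Y$ if $A=DF$ on a neighborhood of $K$ in $\R^{2k}$. In this case $F^*\Omega_M-\Omega$ vanishes near $K$. Its class in $H^2(Y,K;\R)$ will be called the \emph{defect}. The defect does not change under homotopies which are constant near $K$.

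We need the following case of Gromov's local h-principle for symplectic immersions near a polyhedron of positive codimension, in its relative form (see \cite[Section 3.4.2]{gro86} and \cite[Section 16.4]{em02}).

\begin{lem}[Gromov]
\label{hprin}
Let $D\subset \R^{2k}$ be a smoothly embedded closed disk of dimension at most $k$. Consider a formal immersion near $D$ which is holonomic near $\partial D$ and whose defect in $H^2(D,\partial D;\R)$ vanishes. On some neighborhood of $D$ it is homotopic to a holonomic one, through formal immersions which do not change near $\partial D$.
\end{lem}

\begin{lem}
\label{imm}
Let $L\subset Y$ be as in Section \ref{sstrat} and let $\tau>0$. There are a closed symplectic manifold $M$ of dimension $2k$, a Darboux ball $B^{2k}_{5\tau}\subset M$, and a symplectic immersion $f$ of a neighborhood of $Y$ into $M$ which maps $L$ injectively into $B^{2k}_\tau$.
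\end{lem}

\begin{proof}
Let $f_t$ be given by Lemma \ref{shrink}. The form $\Lambda-f_T^*\Lambda$ is closed near $L$. We write its class as
\[
c=\sum_{i=1}^m a_ic_i, \qquad a_i\in\R,\quad c_i\in H^1(L;\Z),
\]
where we arrange that $2m>k$ by adding zero terms. Let $\partial:H^1(L)\rightarrow H^2(Y,L)$ be the connecting homomorphism.

\medskip

\noindent \emph{The target.} Represent $c_i$ by a map from $L$ to the unit circle, extend it to a map from $Y$ to the closed unit disk, and collapse the circle to a point. With the appropriate orientation we get a map $u_i:(Y,L)\rightarrow(\CP^1,\infty)$ which pulls back the generator of $H^2$ to $\partial c_i$. Using complex conjugation, define
\[
u=(u_1,\bar u_1,\dots,u_m,\bar u_m):\ Y/L\rightarrow Z=(\CP^1\times\CP^1)^m .
\]
The map $z\mapsto(z,\bar z)$ pulls back both $T(\CP^1\times\CP^1)$ and $\mathcal{O}(1,1)$ to complex bundles of degree zero on the sphere, and these are trivial. Hence $u^*TZ$ and $u^*\mathcal{O}(1,\dots,1)$ are trivial on $Y/L$.

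Let $M\subset Z$ be a smooth complete intersection of $2m-k$ generic divisors of the very ample bundle $\mathcal{O}(1,\dots,1)$. Since $Z$ is homogeneous, we may assume that $M$ contains the point $o=u(L)$. By the Lefschetz hyperplane theorem the pair $(Z,M)$ is $k$-connected. As $\dim Y\leq k$, the map $u$ is homotopic relative to $L$ to a map $v:Y/L\rightarrow M$. The normal bundle of $M$ is a sum of copies of $\mathcal{O}(1,\dots,1)$, so $v^*TM$ is stably trivial. It has complex rank $k$ over a complex of dimension at most $k$, so it is trivial.

Give $Z$ the product K\"ahler form for which the two spheres in the $i$-th pair have areas $s+a_i$ and $s$, and let $\Omega_M$ be its restriction to $M$. Then
\begin{equation}
\label{class}
v^*[\Omega_M]=\sum_{i=1}^m a_i\,\partial c_i=\partial c \qquad \mbox{in } H^2(Y,L;\R).
\end{equation}
As $s\rightarrow\infty$, the form $\Omega_M/s$ converges to a K\"ahler form. So we can fix $s$ so large that $M$ contains a Darboux ball $B^{2k}_{5\tau}$ centered at $o$.

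\medskip

\noindent \emph{A formal immersion.} After a homotopy relative to $L$, the map $v$ extends to a smooth map on a neighborhood of $Y$ which equals $o$ on a neighborhood $N$ of $L$. We may assume that all the $f_t$ are defined on $N$. We may also choose a symplectic trivialization $\sigma(x):\R^{2k}\rightarrow T_{v(x)}M$ which on $N$ is the one given by the Darboux chart. Let $\rho$ be a function with values in $[0,1]$ and compact support in $N$, equal to $1$ near $L$. Using the Darboux coordinates, put
\[
(F(x),A(x))=\left\{\begin{array}{ll} \bigl(\rho(x)f_T(x),\ (Df_{\rho(x)T})(x)\bigr) & \mbox{for } x\in N,\\[2pt] \bigl(v(x),\ \sigma(x)\bigr) & \mbox{for } x\notin\supp\rho. \end{array}\right.
\]
This formal immersion is holonomic near $L$, where $F=f_T$. Moreover,
\[
F^*\Omega_M-\Omega=v^*\Omega_M+d\bigl((\rho f_T)^*\Lambda-\Lambda\bigr).
\]
The one-form in parentheses is defined near $Y$, and near $L$ it is closed and represents $-c$. By (\ref{class}), the defect in $H^2(Y,L;\R)$ is $\partial c-\partial c=0$.

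\medskip

\noindent \emph{Induction over the cells.} We add the cells of $Y\setminus L$ one at a time, in order of increasing dimension. Each has dimension at least two. Suppose that the formal immersion is holonomic near a subcomplex $K\supset L$, with zero defect in $H^2(Y,K;\R)$, and let $K'=K\cup e$ be the next subcomplex. Choose a smooth closed disk $D\subset e$ so large that the formal immersion is holonomic near $K'\setminus \mathrm{int}\,D$. The defect restricts to zero in $H^2(D,\partial D;\R)$, so Lemma \ref{hprin} applies. We cut off the resulting homotopy in a thin neighborhood of $D$. This gives a formal immersion near $Y$ which is holonomic near $K'$ and homotopic to the previous one relative to a neighborhood of $K$.

Since $H^1(K',K;\R)=0$, the map $H^2(Y,K';\R)\rightarrow H^2(Y,K;\R)$ is injective, so the new defect vanishes too. After the last cell we have a symplectic immersion near $Y$ which agrees with $f_T$ near $L$.
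\end{proof}

\section{Separating two sheets}
\label{ssep}

In Section \ref{scoll} two sheets were separated by the flow of a Hamiltonian of the form $p\,\chi$, where $\chi$ is a function of the other variables. This flow shifts $q$ by $\chi$, but it also moves the other variables along the Hamiltonian flow of $\chi$, for a time proportional to $p$. In our situation there will be no bound on this time. The next lemma makes the second motion harmless for all times, provided that one sheet is not Lagrangian. It is related to the instantaneous displaceability of non-Lagrangian submanifolds, due to Laudenbach and Sikorav \cite{ls94} and to Polterovich \cite{pol95}.

\begin{lem}
\label{sep}
Let $S$ and $S'$ be $k$-dimensional submanifolds of $\R^{2k}$ which meet transversally at $x$. Assume that $\Omega|_S$ has constant positive rank. Then every small enough open ball $O$ about $x$ has the following property. There are a smooth function $\chi:O\rightarrow[0,1]$, which equals $1$ near $x$ and has arbitrarily small compact support, and open neighborhoods $W$ of $S\cap O$ and $W'$ of $S'\cap O$, such that every Hamiltonian orbit of $\chi$ which meets both $W$ and $W'$ lies in $\{\chi=1\}$.
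\end{lem}

\begin{proof}
Up to symplectomorphism, the germ of a submanifold of constant rank is determined by its dimension and its rank (see \cite{ag90}). If the rank is $2r$, a model for $S$ is $\R^{2r}\times\R^{k-2r}\times\{0\}$ in $\R^{2r}\times\R^{2(k-2r)}\times\R^{2r}$, with a Lagrangian middle factor. As $r\geq 1$, there are Darboux coordinates $(z_0,z_1,u)\in\R^2\times\R^2\times\R^{2k-4}$ centered at $x$ in which
\[
S=\{z_0=0,\ u\in E\},
\]
for a linear subspace $E$. Let $h(u)$ be the squared distance from $u$ to $E$. By transversality, we can take $O$ so small that $S$ and $S'$ are closed in $O$, meet only at the origin, and
\begin{equation}
\label{trans}
|z_1|+|u|\leq C\sqrt{h(u)} \qquad \mbox{on } S'\cap\{z_0=0\}.
\end{equation}

Let $\delta>0$ be small and write $z_1=(p_1,q_1)$. The time-one map of the Hamiltonian $p_1h(u)/\delta$ defines new Darboux coordinates $(z_0,\tilde z_1,\tilde u)$, where
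\[
\tilde z_1=\bigl(p_1,\ q_1+h(u)/\delta\bigr), \qquad \tilde u=\exp\bigl(p_1X_h/\delta\bigr)u .
\]
Here $X_h$ is the linear Hamiltonian vector field of $h$, whose norm is at most $2$. Note that $h(\tilde u)=h(u)$. Put $C'=e^2C(C+1)+1$ and
\[
Q=\bigl\{|z_0|\leq\delta,\ |\tilde z_1|\leq\delta,\ |\tilde u|\leq 2C'\delta\bigr\}.
\]
On $Q$ we have $|p_1|\leq\delta$, hence $e^{-2}|u|\leq|\tilde u|\leq e^2|u|$, and also $|q_1|\leq\delta+h/\delta\leq(1+4C'^2)\delta$. So $Q$ shrinks to the origin as $\delta\rightarrow 0$, and we fix $\delta$ such that $Q\subset O$.

On $S'\cap Q\cap\{z_0=0\}$, the inequality (\ref{trans}) gives $h/\delta\leq\delta+C\sqrt h$. Hence $\sqrt h\leq(C+1)\delta$, and (\ref{trans}) then gives $|\tilde u|<C'\delta$. On the same set, $h$ vanishes only at the origin. By compactness there are $\eta>0$ and $0<\eta'<\delta/2$ such that $S'\cap Q\cap\{|z_0|\leq\eta'\}$ is contained in the open set
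\[
G=\{|\tilde u|<C'\delta\}\cap\bigl(\{|\tilde z_1|<\delta/2\}\cup\{h>\eta\}\bigr).
\]

Let $\beta:[0,\infty[\,\rightarrow[0,1]$ be smooth, equal to $1$ on $[0,1/2]$ and supported in $[0,1[$. Define
\[
\chi=\beta\bigl(|z_0|/\delta\bigr)\ \beta\bigl(|\tilde z_1|/\delta\bigr)\ \beta\bigl(|\tilde u|/(2C'\delta)\bigr).
\]
We choose the neighborhoods $W$ and $W'$ so small that
\[
W\cap W'\subset\{\chi=1\}, \qquad W\subset\{|z_0|<\eta',\ h<\eta\}, \qquad W'\cap Q\cap\{|z_0|\leq\eta'\}\subset G .
\]
Suppose that an orbit in $\{\chi<1\}$ meets both $W$ and $W'$. By the first condition it is not constant, so it lies in $Q$. The functions $|z_0|$, $|\tilde z_1|$ and $|\tilde u|$ are constant along it. By the second condition $|z_0|<\eta'$, so by the third one the orbit meets $G$. Therefore $\chi=\beta(|\tilde z_1|/\delta)$ near the orbit, and $\tilde u$ is constant along it. Since $\chi<1$, we have $|\tilde z_1|>\delta/2$, and the definition of $G$ gives $h>\eta$ on the whole orbit. This is impossible, because the orbit meets $W$.
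\end{proof}

\section{Non-collapsing}
\label{sproof}

The next lemma combines the previous sections. The dimension $n$ does not appear in it, and this is why Theorem \ref{main} is uniform in $n$.

\begin{lem}
\label{key}
For every $\epsilon>0$ there exist a closed symplectic $2k$-manifold $M$, a Hamiltonian diffeomorphism $g$ of $M$ with $\|g\|<\epsilon$, open sets $U_0\supset U\supset Y$, a symplectic immersion $f:U_0\rightarrow M$, and a compactly supported smooth function $\chi:U_0\rightarrow[0,1]$, whose Hamiltonian flow $\psi^t$ has the following property. If
\begin{equation}
\label{meet}
f(\psi^t(a))=g^j\bigl(f(\psi^t(b))\bigr), \qquad a,b\in U,\quad t\in\R,\quad j\in\{0,1\},
\end{equation}
then either $a=b$ and $j=0$, or $|\chi(a)-\chi(b)|=1$.
\end{lem}

\begin{proof}
Choose $\tau$ with $30\tau^2<\epsilon$, and let $M$ and $f:U_0\rightarrow M$ be given by Lemma \ref{imm}. We cut off in $B^{2k}_{5\tau}$ the linear Hamiltonian which generates a translation by $3\tau$. This gives a Hamiltonian diffeomorphism $g$ with $\|g\|<\epsilon$ such that
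\begin{equation}
\label{onL}
f|_L \mbox{ is injective}, \qquad f(L)\cap g(f(L))=\emptyset .
\end{equation}
These properties survive $C^\infty$-small perturbations of $f$ and of the Hamiltonian of $g$.

\medskip

\noindent \emph{General position.} A \emph{crossing} in a set $K\subset U_0$ is a triple $(x,y,j)\in K\times K\times\{-1,0,1\}$ such that
\[
f(x)=g^j(f(y)), \qquad (y,j)\neq(x,0).
\]
Its \emph{reverse} is the crossing $(y,x,-j)$. Since $f$ is locally injective, a limit of crossings in $U_0$ is a crossing.

First perturb $g$ so that $g^2$ has only finitely many fixed points. Then perturb $f$ by precomposing it with a small compactly supported Hamiltonian diffeomorphism of $U_0$. The values of such a diffeomorphism at distinct points can be varied freely and independently. So the parametric transversality theorem applies to single cells of $Y$, and to pairs and triples of distinct points in cells. For a generic perturbation we obtain the following.

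The set $f(Y)$ contains no fixed point of $g^2$. Hence in a crossing $(x,y,j)$ in $Y$ we have $x\neq y$, and $j$ is determined by $x$ and $y$. A crossing imposes $2k$ conditions, so $x$ and $y$ lie in $k$-cells and the two sheets meet transversally. By compactness there are finitely many crossings in $Y$. Finally, two different crossings cannot have the same first entry, since this would impose $4k$ conditions on $3k$ parameters.

By (\ref{onL}), the two points of a crossing do not both lie in $L$. From each pair of mutually reverse crossings in $Y$ we select one, $(x,y,j)$, with $x\notin L$. All the points $x$ and $y$ which occur in the selected crossings are distinct.

\medskip

\noindent \emph{The function $\chi$.} Let $(x,y,j)$ be a selected crossing. Near $x$ the set $Y$ coincides with a $k$-cell $S_x$, on which $\Omega$ has constant positive rank. Let $S'_x$ be the preimage near $x$, under $f$, of the image under $g^j\circ f$ of a small neighborhood of $y$ in $Y$. Lemma \ref{sep} provides a function $\chi_x$ and neighborhoods $W_x$, $W'_x$. We take the supports pairwise disjoint and put
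\[
\chi=\sum_x\chi_x, \qquad K=Y\cup\supp\chi .
\]
If the supports are small enough, every crossing in $K$ is, up to reversal, close to a selected crossing $(x,y,j)$. Near $y$ the sets $K$ and $Y$ coincide, and near $x$ the sheet $S'_x$ meets $Y$ only at $x$. So, up to reversal, every crossing $(x',y',j)$ in $K$ satisfies
\begin{equation}
\label{form}
x'\in S'_x\cap\supp\chi_x \ \mbox{ for some } x, \qquad y'\notin\supp\chi .
\end{equation}

\medskip

\noindent \emph{The neighborhood $U$.} Suppose that no $U$ has the required property. Then there are solutions $(a_i,b_i,t_i,j)$ of (\ref{meet}) such that $a_i$ and $b_i$ approach $Y$, $(b_i,j)\neq(a_i,0)$ and $|\chi(a_i)-\chi(b_i)|<1$. The flow fixes the complement of $\supp\chi$ and preserves each $\supp\chi_x$. So along a subsequence the crossings $(\psi^{t_i}(a_i),\psi^{t_i}(b_i),j)$ converge to a crossing $(x',y',j)$ in $K$. After reversing all of them if necessary, we may assume (\ref{form}).

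For large $i$ we then have $\chi(b_i)=0$, hence $\chi(a_i)<1$, and also $\psi^{t_i}(a_i)\in W'_x$. Either $a_i$ lies in $\supp\chi_x$, or it equals $\psi^{t_i}(a_i)$ and is close to $x'$. So the points $a_i$ accumulate only on $Y\cap\supp\chi_x\subset S_x$, and $a_i\in W_x$ for large $i$. The orbit of $a_i$ contradicts Lemma \ref{sep}.
\end{proof}

We can now prove the main result.

\begin{thmtwo}[Non-collapsing]
Let $Y\subset \R^{2k}$ be a compact subanalytic set of dimension at most $k$, and let $R>0$. Then some neighborhood $U$ of $Y$ contains no shadow $P\phi(B^{2n}_R)$, for any $n\geq k$.
\end{thmtwo}

\begin{proof}
We apply Lemma \ref{key} with $\epsilon=\pi R^2/8$. Suppose that $\phi(B^{2n}_R)\subset U\times\R^{2n-2k}$. Since $B^{2n+2}_R\subset B^{2n}_R\times\R^2$, we may assume that $n>k$. We write the points of $\R^{2n}$ as $(a,p,q,w)\in\R^{2k}\times\R^2\times\R^{2n-2k-2}$.

Let $X$ be the image under $\phi$ of the closed ball of radius $R/2$, and let $s$ be larger than the diameter of $X$. We compose the time-one map of the Hamiltonian $s\,p\,\chi(a)$ with $f\times\mathrm{id}$. This gives the symplectic immersion
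\[
\iota:U\times\R^{2n-2k}\rightarrow M\times\R^{2n-2k}, \qquad \iota(a,p,q,w)=\bigl(f(\psi^{sp}(a)),\ p,\ q+s\chi(a),\ w\bigr).
\]
Suppose that two points of $X$ satisfy
\[
\iota(a,p,q,w)=(g^j\times\mathrm{id})\bigl(\iota(b,p',q',w')\bigr), \qquad j\in\{0,1\}.
\]
Then $p=p'$ and $w=w'$, and (\ref{meet}) holds with $t=sp$. Moreover $s|\chi(a)-\chi(b)|=|q-q'|<s$. By Lemma \ref{key}, $j=0$ and $a=b$, and so $q=q'$. Therefore $\iota$ embeds $X$, and $g\times\mathrm{id}$ displaces $\iota(X)$.

Since $\iota(X)$ is compact, both facts remain true when $\R^{2n-2k}$ is replaced by its quotient by a sufficiently large cubical lattice. We have thus displaced a ball of radius $R/2$ in a closed symplectic manifold by a Hamiltonian diffeomorphism of norm less than $\pi R^2/8$. This contradicts Lemma \ref{energy}.
\end{proof}

\section{Remarks on arbitrary sets}
\label{scont}

We conclude with the Proposition. The idea that a Lagrangian skeleton must meet every large ball is due to Biran \cite{bir01}. Products of planar grids are used in this way by Opshtein and Schlenk \cite{os24}. Sackel, Song, Varolgunes and Zhu \cite{ssvz21} pass from a dimension bound to a volume bound for Lipschitz embeddings in a related problem.

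\begin{proof}[Proof of the Proposition]
Let $s>0$ satisfy $ks^2<\pi R^2$ and put $\Gamma=(s\Z\times\R)\cup(\R\times s\Z)$. We claim that the shadow meets every translate of $\Gamma^k$. By translating $\phi$, it is enough to treat $\Gamma^k$ itself.

Suppose that the shadow misses $\Gamma^k$. Let $X$ be the image of a closed ball of radius $R'<R$ with $ks^2<\pi R'^2$. By compactness there is a finite union $A\subset\R^2$ of disjoint closed disks, each of area less than $s^2$, such that every point of $X$ has one of its first $k$ planar components in $A$. Let $D$ be a large disk which contains $A$ and all these components in its interior.

By Moser's theorem, there is an area preserving embedding of $D$ into $\{q<s^2\}$ which takes the $i$-th disk of $A$ into $]2i,2i+1[\,\times\,]0,s^2[$. We apply it in each of the first $k$ planes and keep the same notation. Choose $H:\R\rightarrow[0,s^2]$ with $H'=s^2$ on the $p$-projection of $A$. The time-one map of $H(p)$ moves $A$ into $\{q>s^2\}$, hence off $D$. So $H(p_1)+\dots+H(p_k)$ displaces $X$, and after a cut-off it does so with energy at most $ks^2$. This contradicts the energy-capacity inequality in $\R^{2n}$ (see \cite{hz94}), by which the energy is at least $\pi R'^2$. The claim follows.

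The set $\Gamma^k$ consists of $2^k$ families of parallel $k$-planes. So a ball of radius $r$ meets a uniformly random translate of $\Gamma^k$ with probability at most $2^k\omega_kr^k/s^k$. By the claim, $\sum_ir_i^k\geq s^k/(2^k\omega_k)$. We let $s$ tend to $R\sqrt{\pi/k}$ and use $\omega_k\leq(2\pi e/k)^{k/2}$. Since $2\sqrt{2e}<5$, the first assertion follows.

Now let $\phi$ be $\kappa$-Lipschitz and put $\delta=R/(2\kappa)$. A symplectic matrix and its inverse have the same norm. Hence the shadow contains the $\delta$-ball about each point of $P\phi(B^{2n}_{R/2})$. Take a maximal $2\delta$-separated subset of the latter set, with $N$ elements. The first assertion gives $N(2\delta)^k\geq(R/10)^k$, that is, $N\geq(\kappa/10)^k$. So the volume of the shadow is at least
\[
N\omega_{2k}\delta^{2k}\geq(40\kappa)^{-k}\omega_{2k}R^{2k}. \qedhere
\]
\end{proof}

Theorems \ref{coll} and \ref{main} suggest that the first assertion of the Proposition might hold with the exponent $k+1$, with some constant depending on $k$. For $k=1$ this follows from Gromov's theorem, and Theorem \ref{coll} shows that no larger exponent is possible. Our proof does not give such an estimate, because the h-principle and the general position argument provide no control on the size of $U$. We leave this question open.

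\begin{thebibliography}{ABHS18}

\bibitem[AB23]{ab23}
A.~Abbondandolo and G.~Benedetti, \emph{On the local systolic optimality of Zoll contact forms}, Geom. Funct. Anal. \textbf{33} (2023), 299--363.

\bibitem[ABHS18]{abhs18}
A.~Abbondandolo, B.~Bramham, U.~L. Hryniewicz, and P.~A.~S. Salom\~ao, \emph{Sharp systolic inequalities for Reeb flows on the three-sphere}, Invent. Math. \textbf{211} (2018), 687--778.

\bibitem[AG90]{ag90}
V.~I. Arnold and A.~B. Givental, \emph{Symplectic geometry}, Dynamical systems IV, Encyclopaedia Math. Sci., vol.~4, Springer, 1990.

\bibitem[AM13]{am13}
A.~Abbondandolo and R.~Matveyev, \emph{How large is the shadow of a symplectic ball?}, J. Topol. Anal. \textbf{5} (2013), 87--119.

\bibitem[Bir01]{bir01}
P.~Biran, \emph{Lagrangian barriers and symplectic embeddings}, Geom. Funct. Anal. \textbf{11} (2001), 407--464.

\bibitem[BM88]{bm88}
E.~Bierstone and P.~D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

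\bibitem[Che98]{che98}
Yu.~V. Chekanov, \emph{Lagrangian intersections, symplectic energy, and areas of holomorphic curves}, Duke Math. J. \textbf{95} (1998), 213--226.

\bibitem[DJZ08]{djz08}
W.~Domitrz, S.~Janeczko, and M.~Zhitomirskii, \emph{Symplectic singularities of varieties: the method of algebraic restrictions}, J. Reine Angew. Math. \textbf{618} (2008), 197--235.

\bibitem[DM96]{dm96}
L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem[EM02]{em02}
Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the h-principle}, Graduate Studies in Mathematics, vol.~48, Amer. Math. Soc., 2002.

\bibitem[Gro85]{gro85}
M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[Gro86]{gro86}
M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

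\bibitem[Gut08]{gut08}
L.~Guth, \emph{Symplectic embeddings of polydisks}, Invent. Math. \textbf{172} (2008), 477--489.

\bibitem[Hir75]{hir75}
H.~Hironaka, \emph{Triangulations of algebraic sets}, Proc. Sympos. Pure Math., vol.~29, Amer. Math. Soc., 1975, pp.~165--185.

\bibitem[HZ94]{hz94}
H.~Hofer and E.~Zehnder, \emph{Symplectic invariants and Hamiltonian dynamics}, Birkh\"auser, 1994.

\bibitem[LM95]{lm95}
F.~Lalonde and D.~McDuff, \emph{The geometry of symplectic energy}, Ann. of Math. \textbf{141} (1995), 349--371.

\bibitem[LS94]{ls94}
F.~Laudenbach and J.-C. Sikorav, \emph{Hamiltonian disjunction and limits of Lagrangian submanifolds}, Internat. Math. Res. Notices (1994), no.~4, 161--168.

\bibitem[OS24]{os24}
E.~Opshtein and F.~Schlenk, \emph{Liouville polarizations and the rigidity of their Lagrangian skeleta in dimension 4}, {\tt arXiv:2407.09408}, 2024.

\bibitem[Pol95]{pol95}
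L.~Polterovich, \emph{An obstacle to non-Lagrangian intersections}, The Floer memorial volume, Progr. Math., vol.~133, Birkh\"auser, 1995, pp.~575--586.

\bibitem[Rig15]{rig15}
L.~Rigolli, \emph{Local middle dimensional symplectic non-squeezing in the analytic setting}, {\tt arXiv:1508.04015}, 2015.

\bibitem[SSVZ21]{ssvz21}
K.~Sackel, A.~Song, U.~Varolgunes, and J.~J. Zhu, \emph{On certain quantifications of Gromov's non-squeezing theorem}, with an appendix by J.~Brendel, {\tt arXiv:2105.00586}, 2021.

\bibitem[Ste70]{ste70}
E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem[SZ12]{sz12}
J.~Swoboda and F.~Ziltener, \emph{A symplectically non-squeezable small set and the regular coisotropic capacity}, {\tt arXiv:1203.2395}, 2012.

\bibitem[Ush10]{ush10}
M.~Usher, \emph{The sharp energy-capacity inequality}, Commun. Contemp. Math. \textbf{12} (2010), 457--473.

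\end{thebibliography}

\end{document}
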